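\documentclass[10pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Sdiv}{{\Sigma\text{-}\mathrm{div}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
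\DeclareMathOperator{\Spl}{Spl}

\begin{document}

\title[Kummer-faithfulness at a set of primes]{Kummer-faithfulness of large algebraic fields at a prescribed set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated field of characteristic zero. We determine the sets $\Sigma$ of primes for which the fixed field of a random $\sigma\in G_K$ is $\Sigma$-Kummer-faithful, meaning that the only $\Sigma$-divisible points of semiabelian varieties over its finite extensions are torsion points of order prime to $\Sigma$. The probability is one if, for every CM field $E$, the primes of $\Sigma$ splitting completely in $E$ have divergent reciprocal sum. Otherwise it is zero. For two or more automorphisms a single prime suffices, and we treat all Galois extensions of $K$ as base fields. The case where $\Sigma$ consists of all primes is a conjecture of Asayama.
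\end{abstract}

\maketitle

\section{Introduction}

This paper concerns divisible points of semiabelian varieties over the fixed fields of finitely many Galois automorphisms. For a field $K$ of characteristic zero, write $G_K=\Gal(\Kbar/K)$. For $\sigma=(\sigma_1,\dots,\sigma_e)\in G_K^e$, let $\Kbar(\sigma)$ be the subfield of $\Kbar$ fixed by all the $\sigma_i$. The words \emph{almost all} refer to the Haar probability measure $\mu$.

A field is Kummer-faithful, in the sense of Mochizuki~\cite[Definition~1.5]{Moc}, if no nonzero point of a semiabelian variety over a finite extension is divisible by all positive integers. We ask which primes are needed to witness this.

\begin{definition}
Let $\Sigma$ be a nonempty set of primes. For an abelian group $B$, put $B_\Sdiv=\bigcap_n nB$, where $n$ runs over the positive integers whose prime factors lie in $\Sigma$. A perfect field $k$ is \emph{$\Sigma$-Kummer-faithful} (resp.\ \emph{torally $\Sigma$-Kummer-faithful}, \emph{$\Sigma$-AVKF}) if, for every semiabelian variety (resp.\ torus, abelian variety) $A$ over a finite extension $M$ of $k$, each element of $A(M)_\Sdiv$ is torsion of order prime to $\Sigma$.
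\end{definition}

Torsion points of order prime to $\Sigma$ always lie in $A(M)_\Sdiv$, so the condition says that the pro-$\Sigma$ Kummer map has the smallest possible kernel. These properties pass to subfields and to finite extensions. We omit $\Sigma$ when it is the set of all primes. Related notions are studied in~\cite[Section~6]{HMT}.

Earlier work on $\Kbar(\sigma)$ deals with the set of all primes. Jarden and Petersen~\cite[Theorem~1.3]{JP22} showed that almost all $\Kbar(\sigma)$ are AVKF when $K$ is finitely generated over $\Q$ and $e\ge2$. Subfields of $\Kbar(\sigma)$ were considered by Ohtani~\cite{Oht} and by Asayama and Taguchi~\cite{AT}. Asayama~\cite[Theorem~1.4]{Asa} proved that almost all $\Kbar(\sigma)$ are Kummer-faithful when $K$ is a number field and $e\ge1$. He conjectured the same for every finitely generated field over $\Q$~\cite[Conjecture~1.3]{Asa}.

Our main theorem is a zero-one law for arbitrary $\Sigma$. For a number field $E$, let $\Spl(E)$ be the set of primes splitting completely in $E$, and consider the condition
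\begin{equation}\label{eq-div}
\sum_{\ell\in\Sigma\cap\Spl(E)}\frac1\ell=\infty .
\end{equation}

\begin{theorem}\label{thm-main}
Let $K$ be a finitely generated field over $\Q$ and $\Sigma$ a nonempty set of primes.
\begin{enumerate}[\upshape(1)]
\item If \eqref{eq-div} holds for every CM field $E$, then $\Kbar(\sigma)$ is $\Sigma$-Kummer-faithful for almost all $\sigma\in G_K$. Otherwise, for almost all $\sigma\in G_K$, it is not even $\Sigma$-AVKF.
\item If \eqref{eq-div} holds for every cyclotomic field $E$, then $\Kbar(\sigma)$ is torally $\Sigma$-Kummer-faithful for almost all $\sigma\in G_K$. Otherwise, for almost all $\sigma\in G_K$, it is not.
\end{enumerate}
\end{theorem}

\begin{remark}
The density of $\Sigma$ does not decide the matter. Let $\Sigma_1$ and $\Sigma_2$ be the sets of primes modulo which $X^3-2$ and $X^3-4X-1$, respectively, are irreducible. Both polynomials have Galois group $\mathfrak S_3$, so both sets have density $1/3$. The first splitting field meets any Galois CM field inside $\Q(\sqrt{-3})$. The second is totally real, and meets any cyclotomic field inside its quadratic subfield. By Theorem~\ref{thm-main} and Chebotarev's theorem, almost all $\Kbar(\sigma)$ are $\Sigma_1$-Kummer-faithful and torally $\Sigma_2$-Kummer-faithful, but not $\Sigma_2$-AVKF.
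\end{remark}

For $e\ge2$ the condition on $\Sigma$ disappears, and the base field can be much larger.

\begin{theorem}\label{thm-two}
Let $K$ be a possibly infinite Galois extension of a finitely generated field over $\Q$, let $\Sigma$ be a nonempty set of primes, and let $e\ge2$. Then $\Kbar(\sigma)$ is $\Sigma$-Kummer-faithful for almost all $\sigma\in G_K^e$ if and only if $K$ is $\Sigma$-Kummer-faithful. In particular, if $K$ is finitely generated, then almost all $\Kbar(\sigma)$ are $\{\ell\}$-Kummer-faithful for every prime $\ell$.
\end{theorem}

Taking all primes gives Asayama's conjecture. For $e=1$ we can also decide all infinite extensions.

\begin{corollary}\label{cor-all}
Let $K$ be a finitely generated field over $\Q$ and $e\ge1$. For almost all $\sigma\in G_K^e$, every finite extension of $\Kbar(\sigma)$ is Kummer-faithful. For almost all $\sigma\in G_K$, an algebraic extension $M$ of $\Kbar(\sigma)$ is Kummer-faithful if and only if $G_M\cong\widehat\Z$.
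\end{corollary}

\begin{remark}
Theorem~\ref{thm-two} is false for $e=1$, and Theorem~\ref{thm-main} is false in positive characteristic; see Section~\ref{sec-hyp}. We do not determine the correct criterion in positive characteristic.
\end{remark}

Section~\ref{sec-red} reduces Theorem~\ref{thm-main} to a question on torsion. Up to finitely many exceptions, a non-torsion point of a simple semiabelian variety over $\Kbar(\sigma)$ fails to be divisible by $\ell$ exactly when there is a rational point of order $\ell$. A link between divisibility and torsion is already central to~\cite[Section~3]{Asa}. Sections~\ref{sec-tori} and~\ref{sec-av} answer the torsion question for tori and for abelian varieties. This sharpens the theorem of Zywina~\cite{Zyw16} and Jarden--Petersen~\cite{JP19} that points of infinitely many prime orders occur. Section~\ref{sec-two} proves Theorem~\ref{thm-two}, and Section~\ref{sec-cor} contains corollaries and counterexamples.

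\section{Reduction step}\label{sec-red}

In Sections~\ref{sec-red}--\ref{sec-av}, the field $K$ is finitely generated over $\Q$.

\subsection{Review of Galois representations}

Let $A$ be a nonzero torus or abelian variety over $K$. Let $\rho_\ell$ and $\bar\rho_\ell$ be the representations of $G_K$ on $T_\ell A$ and $A[\ell]$, and put $V_\ell A=T_\ell A\otimes\Q_\ell$. We use the following known results.

\begin{theorem}\label{thm-known}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item There is $N\ge1$ such that, for every $\ell$, the group $\rho_\ell(G_K)$ contains the homotheties $x^N$ with $x\in\Z_\ell^\times$.
\item There is a finite Galois extension $L/K$ such that $G_L\to\prod_\ell\rho_\ell(G_L)$ is surjective.
\item Each $V_\ell A$ is a semisimple $G_K$-module with endomorphism ring $\End_K(A)\otimes\Q_\ell$. For large $\ell$, the module $A[\ell]$ is semisimple with endomorphism ring $\End_K(A)\otimes\F_\ell$.
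\item Let $A$ be an abelian variety and $L/K$ a sufficiently large finite Galois extension. For large $\ell$, the Zariski closure $\mathcal H_\ell$ of $\rho_\ell(G_L)$ in $\GL(T_\ell A)$ is smooth over $\Z_\ell$ with connected reductive fibers, and $[\mathcal H_\ell(\F_\ell):\bar\rho_\ell(G_L)]$ is bounded independently of $\ell$.
\end{enumerate}
\end{theorem}

For tori, (a)--(c) follow from Maschke's theorem and the openness of the image of the cyclotomic character. For abelian varieties, (c) is due to Faltings~\cite[Chapters~IV and~VI]{FW}, and (b) to Serre~\cite{Ser13} and Gajda--Petersen~\cite{GP}. Over number fields, (a) and (d) are due to Serre and Wintenberger; see~\cite{Win} and~\cite[Theorem~1.2]{Zyw19}. They extend to $K$ by Cadoret's theorem~\cite{Cad} that $A$ has a specialization over a number field whose adelic Galois image is an open subgroup of that of $A$.

\begin{lemma}\label{lem-fg}
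If $A$ is a semiabelian variety over $K$, then every subgroup of finite rank in $A(K)$ is finitely generated.
\end{lemma}

\begin{proof}
The property is stable under subgroups and extensions. It holds for abelian varieties by the Mordell--Weil--N\'eron theorem. For tori it suffices to consider $L^\times$, where $L$ is a finitely generated field. Write $L$ as the fraction field of a normal domain of finite type over $\Z$. The unit group of this domain is finitely generated, and the quotient of $L^\times$ by it embeds in the free group of divisors.
\end{proof}

\subsection{Divisible points and torsion points}

A nonzero semiabelian variety over a field $k$ is \emph{simple} if it has no nonzero proper semiabelian subvariety over $k$. It is then a torus or an abelian variety.

\begin{lemma}\label{lem-simple}
Let $k$ be a field of characteristic zero. Suppose that, for every simple semiabelian variety (resp.\ simple torus, simple abelian variety) $A$ over $k$, the group $A(k)_\Sdiv$ is torsion and $A(k)[\ell^\infty]$ is finite for all $\ell\in\Sigma$. Then $k$ is $\Sigma$-Kummer-faithful (resp.\ torally $\Sigma$-Kummer-faithful, $\Sigma$-AVKF).
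\end{lemma}

\begin{proof}
By Weil restriction we need only consider varieties $A$ over $k$ itself. Put $\Lambda=\Z[1/\ell:\ell\in\Sigma]$. A point has finitely many $n$-division points for each $n$. By compactness, each element of $A(k)_\Sdiv$ is therefore $h(1)$ for some homomorphism $h\colon\Lambda\to A(k)$.

We claim that every such $h$ is killed by a positive integer. If $A$ is simple, then $mh(1)=0$ for some $m\ge1$. So $mh$ factors through $\Lambda/\Z=\bigoplus_{\ell\in\Sigma}\Q_\ell/\Z_\ell$ and vanishes. In general, choose a semiabelian subvariety $A'$ with $A/A'$ simple. A positive multiple of $h$ takes values in $A'(k)$, and the claim follows by induction on the dimension. Finally, $\Lambda/m\Lambda$ is finite of order prime to $\Sigma$.
\end{proof}

\begin{lemma}\label{lem-index}
Let $F$ be a field of characteristic zero with procyclic absolute Galois group, and $A$ a semiabelian variety over $F$. If $\bigoplus_{\ell\in\Sigma}A(F)[\ell^\infty]$ is finite, then $A(F)_\Sdiv$ has finite index in $A(F)$.
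\end{lemma}

\begin{proof}
Let $\sigma$ generate $G_F$ topologically. There are injections
\[ A(F)/nA(F)\hookrightarrow H^1(G_F,A[n])\hookrightarrow A[n]/(\sigma-1)A[n], \]
and the last group has order $\#A(F)[n]$. So $A(F)_\Sdiv$ is the intersection of a directed family of subgroups of bounded index.
\end{proof}

\subsection{The primes that do not divide a point}

The next lemma is proved by the method of Bashmakov and Ribet~\cite{Rib79}. For abelian varieties it is \cite[Corollary~4.4]{JP22}.

\begin{lemma}\label{lem-kummer}
Let $A$ be a simple semiabelian variety over $K$ and $P\in A(K)$ a non-torsion point. If $\ell$ is large and $\ell Q=P$, then the homomorphism $\kappa_P\colon G_{K(A[\ell])}\to A[\ell]$, $\tau\mapsto\tau Q-Q$, is surjective.
\end{lemma}

\begin{proof}
Put $R=\End_K(A)$. Its nonzero elements are isogenies, so $r\mapsto rP$ is injective. By Lemma~\ref{lem-fg}, the torsion subgroup of $A(K)/RP$ is finite. Hence, for large $\ell$, the relation $rP\in\ell A(K)$ implies $r\in\ell R$.

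For large $\ell$, the group $\bar\rho_\ell(G_K)$ contains a nontrivial homothety, so $H^1(\bar\rho_\ell(G_K),A[\ell])=0$. By inflation and restriction, $\kappa_{rP}=0$ then implies $rP\in\ell A(K)$.

The image of $\kappa_P$ is a $G_K$-submodule. If it were proper, Theorem~\ref{thm-known}(c) would give $r\in R\smallsetminus\ell R$ killing it. Then $\kappa_{rP}=r\circ\kappa_P=0$, a contradiction.
\end{proof}

Every semiabelian variety over $\Kbar(\sigma)$, together with a given point, descends to a finite extension $K'\subset\Kbar(\sigma)$ of $K$. There are countably many such triples $(K',A,P)$, and a null set of $G_{K'}$ is null in $G_K$. To prove that, for almost all $\sigma$, a statement holds for all $A$ and $P$ over $\Kbar(\sigma)$, we may therefore fix $A$ and $P$ and assume that they are defined over $K$. We call this \emph{descent}.

For a torus or abelian variety $A$ over $K$, put
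\[ D_\ell(A)=\{\sigma\in G_K\mid A(\Kbar(\sigma))[\ell]\ne0\}. \]
This is the set of $\sigma$ for which $\bar\rho_\ell(\sigma)$ has the eigenvalue $1$.

\begin{proposition}\label{prop-detect}
For almost all $\sigma\in G_K$, the field $F=\Kbar(\sigma)$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item $G_F\cong\widehat\Z$.
\item For every nonzero torus or abelian variety $A$ over $F$, the group $A(F)$ is not torsion, and $A(F)[\ell^\infty]$ is finite for every $\ell$.
\item Let $A$ be a simple semiabelian variety over $F$ and $P\in A(F)$ a non-torsion point. For all but finitely many $\ell$, we have $P\notin\ell A(F)$ if and only if $A(F)[\ell]\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) are known, and we recall the reasons. For almost all $\sigma$, every $\ell$-adic cyclotomic character takes a value of infinite order at $\sigma$. This gives (1). Abelian varieties have non-torsion points by Frey--Jarden~\cite[Theorem~9.1]{FJ}. A nonzero torus over $K$ has infinitely many $K$-points, since it is unirational, and only finitely many of them are torsion. For the finiteness in (2) (cf.~\cite{JJ}), assume by descent that $A$ is defined over $K$, and put $n=\dim V_\ell A$. Each coset in $\rho_\ell(G_K)$ of the infinite compact group $(\Z_\ell^\times)^N$ contains at most $n$ elements with eigenvalue $1$. So, for almost all $\sigma$, no nonzero element of $T_\ell A$ is fixed, and $A(F)[\ell^\infty]$ is finite.

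For (3), assume by descent that $A$ and $P$ are defined over $K$. The same argument with homotheties gives $\mu(D_\ell(A))\le nN/(\ell-1)$. Let $\ell Q=P$ and put $b(\sigma)=\sigma Q-Q$. Then $P\in\ell A(F)$ if and only if $b(\sigma)\in(\sigma-1)A[\ell]$. This always holds if $\sigma\notin D_\ell(A)$. If $\sigma\in D_\ell(A)$, then $(\sigma-1)A[\ell]$ is a proper subspace. For large $\ell$, Lemma~\ref{lem-kummer} shows that $b$ is uniformly distributed in $A[\ell]$ on each coset of $\ker\bar\rho_\ell$. Therefore
\[ \mu\{\sigma\in D_\ell(A)\mid P\in\ell A(\Kbar(\sigma))\}\le\frac{nN}{\ell(\ell-1)}. \]
These bounds are summable, so the Borel--Cantelli lemma proves (3).
\end{proof}

Lemmas~\ref{lem-simple} and~\ref{lem-index} now give a criterion valid for all $\Sigma$ at once.

\begin{corollary}\label{cor-criterion}
For almost all $\sigma\in G_K$, the following holds for $F=\Kbar(\sigma)$ and every $\Sigma$. The field $F$ is torally $\Sigma$-Kummer-faithful (resp.\ $\Sigma$-AVKF) if and only if every nonzero torus (resp.\ abelian variety) $A$ over $F$ has $A(F)[\ell]\neq0$ for infinitely many $\ell\in\Sigma$. It is $\Sigma$-Kummer-faithful if and only if both conditions hold. \qed
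\end{corollary}

\section{Proof for tori}\label{sec-tori}

Let $\omega_\ell\colon G_K\to\F_\ell^\times$ be the cyclotomic character. On any coset of an open subgroup of $G_K$, the functions $\omega_\ell$ with $\ell$ large are independent and uniformly distributed.

\begin{proof}[Proof of Theorem~\textup{\ref{thm-main}(2)}]
We apply Corollary~\ref{cor-criterion}. Suppose that \eqref{eq-div} holds for all cyclotomic fields. By descent, consider a nonzero torus $A$ over $K$. Let it split over a Galois extension $L$ of degree $d$, and fix $\beta\in G_K$. An element $\sigma\in\beta G_L$ acts on $A[\ell]$ as $\omega_\ell(\sigma)\beta$ acts on $X_*(A)\otimes\F_\ell$. If $\ell\equiv1\pmod d$, then $\beta$ has an eigenvalue $a_\ell\in\F_\ell^\times$ on the latter space, and $\omega_\ell(\sigma)=a_\ell^{-1}$ implies $\sigma\in D_\ell(A)$. By the second Borel--Cantelli lemma, almost all $\sigma\in\beta G_L$ satisfy this for infinitely many $\ell\in\Sigma$.

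Conversely, suppose that \eqref{eq-div} fails for $E=\Q(\zeta_d)$. The element $\omega_\ell(\sigma)$ can have order $d$ only if $\ell\equiv1\pmod d$, and it does so with probability $O(1/\ell)$. For almost all $\sigma$, this happens for only finitely many $\ell\in\Sigma$. We may assume that $F=\Kbar(\sigma)$ has $G_F\cong\widehat\Z$. Let $A$ be the torus over $F$ with cocharacter lattice $\Z[\zeta_d]$, on which $\sigma$ acts as multiplication by $\zeta_d$. For $\ell\nmid d$, we have $A(F)[\ell]\ne0$ only if $\omega_\ell(\sigma)$ has order $d$. So $F$ is not torally $\Sigma$-Kummer-faithful.
\end{proof}

\section{Proof for abelian varieties}\label{sec-av}

The main point is the following estimate.

\begin{proposition}\label{prop-lower}
Let $A$ be a nonzero abelian variety over $K$ and $L/K$ a finite Galois extension. There are a CM field $E$ and a constant $c>0$ such that
\[ \mu(D_\ell(A)\cap\beta G_L)\ge c/\ell \]
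for all $\beta\in G_K$ and all large $\ell\in\Spl(E)$.
\end{proposition}

Zywina~\cite[Proposition~1.2]{Zyw16} proved such a bound over number fields for some set of primes of positive density, and we follow him in working coset by coset. Our first step is close to the treatment of positive characteristic by Chen~\cite{Che}, who also uses a suitably maximal Frobenius element and a Borel pair stable under it. The count in \cite[Lemma~3.2]{Che} requires the Frobenius eigenvalues to be powers, with a fixed exponent, in $\F_\ell$. That is a splitting condition in a radical extension, which in general lies in no CM field. Lemma~\ref{lem-orbit} allows us to avoid any such condition.

\subsection{Choice of a Frobenius element}

We may enlarge $L$ so that Theorem~\ref{thm-known}(d) applies. Since a compositum of CM fields is a CM field, we may treat one coset $\beta G_L$ at a time. Put $n=2\dim A$. For large $\ell$, let $\bH$ be the special fiber of $\mathcal H_\ell$, let $H=\bar\rho_\ell(G_L)$, and let $Z$ be the group of homotheties in $H$. There is $N$, independent of $\ell$, such that
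\[ [\bH(\F_\ell):H]\le N,\qquad \#Z\ge(\ell-1)/N. \]

Choose a normal integral scheme of finite type over $\Z$ with function field $K$, over which $A$ extends to an abelian scheme and $L$ to a finite \'etale cover. Let $\phi\in G_K$ be a Frobenius element at a closed point with residue field $\F_q$. For $\ell\nmid q$, the operator $\rho_\ell(\phi)$ is semisimple. Its characteristic polynomial lies in $\Z[X]$ and does not depend on $\ell$. Under any complex embedding, complex conjugation sends each root $\alpha$ to $q/\alpha$. So the roots and $\sqrt{-1}$ generate a CM field.

Among the Frobenius elements in $\beta G_L$, choose $\phi$ with the largest number $m$ of distinct roots, and let $E$ be the CM field just described. From now on $\ell\in\Spl(E)$ is large. Then $f=\bar\rho_\ell(\phi)$ is diagonalizable over $\F_\ell$ with exactly $m$ distinct eigenvalues. It normalizes $\bH$ and $H$, and $\bar\rho_\ell(\beta G_L)=fH$. Let $\theta$ denote conjugation by $f$.

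\begin{lemma}\label{lem-pair}
There are a $\theta$-stable Borel subgroup $\bB\subset\bH$ and a $\theta$-stable maximal torus $\bT\subset\bB$, both defined over $\F_\ell$, such that every $\theta$-invariant character or cocharacter of $\bT$ is defined over $\F_\ell$.
\end{lemma}

\begin{proof}
Having at most $m$ distinct eigenvalues is a Zariski closed condition. By Chebotarev's theorem it holds on $\rho_\ell(\beta G_L)$, and hence on the generic fiber of $\rho_\ell(\phi)\mathcal H_\ell$. By smoothness, every point of $\bH(\Fbar_\ell)$ lifts to the Witt ring $W(\Fbar_\ell)$. So the condition holds on $f\bH(\Fbar_\ell)$.

Since $f$ is semisimple, there is a $\theta$-stable pair $\bT\subset\bB$ over $\Fbar_\ell$~\cite[Theorem~7.5]{Ste}. Let $\bS$ be the largest subtorus of $\bT$ commuting with $f$. Decompose $A[\ell]\otimes\Fbar_\ell$ into simultaneous eigenspaces for $f$ and $\bS$. For general $s\in\bS(\Fbar_\ell)$, the element $fs$ has different eigenvalues on different summands. So there are at most $m$ summands, and $\bS$ acts by scalars on each eigenspace of $f$. Thus $\bS$ is a subtorus of an $\F_\ell$-split torus of $\GL(A[\ell])$. It is therefore defined and split over $\F_\ell$.

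A $\theta$-invariant cocharacter of $\bT$ takes values in $\bS$, so it is defined over $\F_\ell$. This applies to the sum $\gamma$ of the positive coroots. Since $\bT$ is the centralizer of $\gamma$ and $\bB$ is the parabolic subgroup attached to $\gamma$, both are defined over $\F_\ell$. Finally, $\theta$ has finite order, so a $\theta$-invariant character of $\bT$ is determined by its restriction to $\bS$. Its Galois conjugates are $\theta$-invariant and have the same restriction. Hence it is defined over $\F_\ell$.
\end{proof}

\subsection{Producing the eigenvalue $1$}

We keep $\gamma$ for the sum of the positive coroots, and put $T=\bT(\F_\ell)\cap H$. Let $H^+$ be the subgroup of $\bH(\F_\ell)$ generated by unipotent elements. It is the image of the $\F_\ell$-points of the simply connected cover of the derived group~\cite[Theorem~12.4]{Ste}, and $\bH(\F_\ell)=\bT(\F_\ell)H^+$. For $\ell>N$, an element of $\ell$-power order acts trivially on $\bH(\F_\ell)/H$, so $H^+\subset H$. Since $\gamma$ lifts to the simply connected cover, we get
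\begin{equation}\label{eq-plus}
H=TH^+,\qquad\gamma(\F_\ell^\times)\subset T.
\end{equation}

The automorphism $\theta$ permutes the weights of $\bT$ on $A[\ell]\otimes\Fbar_\ell$. For an orbit $O$, put $\psi_O=\prod_{\chi\in O}\chi$. This character is defined over $\F_\ell$ by Lemma~\ref{lem-pair}.

\begin{lemma}\label{lem-orbit}
After $E$ is replaced by a larger CM field independent of $\ell$, there is an orbit $O$ such that $\psi_O(T)$ contains $(\F_\ell^\times)^{k}$, where $k=\#O$.
\end{lemma}

\begin{proof}
Suppose first that $A_{\Kbar}$ is not isogenous to a product of CM abelian varieties. By Theorem~\ref{thm-known}(c), $\mathcal H_\ell$ is not a torus, so $\gamma\ne0$. Lift $\bT$ to a maximal torus of $\mathcal H_\ell$ over $W(\Fbar_\ell)$. The two fibers have the same root datum and the same weights. On the generic fiber, $\gamma$ is the restriction to the diagonal torus of a principal homomorphism from $\SL_2$. A nontrivial representation of $\SL_2$ in characteristic zero has the weight $1$ or the weight $2$. So there is a weight $\chi$ with $\langle\chi,\gamma\rangle\in\{1,2\}$.

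Fix a polarization of $A$ over $K$, and let $\nu$ be the multiplier character of the Weil pairing. It is $\theta$-invariant, and $\chi^*=\nu\chi^{-1}$ is a weight with $\langle\chi^*,\gamma\rangle=-\langle\chi,\gamma\rangle$. The orbits $O$ of $\chi$ and $O^*$ of $\chi^*$ have the same size $k$. Since $\gamma$ is $\theta$-invariant,
\[ \psi_O(\gamma(x))=x^{k\langle\chi,\gamma\rangle}=\psi_{O^*}(\gamma(x))^{-1}. \]
By \eqref{eq-plus}, both $\psi_O(T)$ and $\psi_{O^*}(T)$ contain $(\F_\ell^\times)^{2k}$.

For large $\ell$ we have $\nu(T)=\nu(H)=\omega_\ell(G_L)=\F_\ell^\times$. As $\psi_O\psi_{O^*}=\nu^k$, the product $\psi_O(T)\psi_{O^*}(T)$ contains $(\F_\ell^\times)^k$. In the cyclic group $\F_\ell^\times/(\F_\ell^\times)^{2k}$, the $k$-th powers form a subgroup of order $1$ or $2$. If the order is $1$, we are done. If it is $2$, then the image of $\psi_O(T)$ or of $\psi_{O^*}(T)$ has even order, and so contains this subgroup.

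Now suppose that $A_{\Kbar}$ is isogenous to a product of CM abelian varieties. Then $\bH=\bT$ and $H=T$. Since $\psi_O(x)=x^{\#O}$ for a homothety $x$, it suffices to show that $H$ contains all homotheties. Specialization and finite base extension only shrink $H$. For this purpose we may thus assume that $L$ is a number field containing a Galois CM field $E_0$, and that $A$ is isogenous over $L$ to a product of varieties $A_j$ with complex multiplication by subfields of $E_0$.

By the theory of complex multiplication~\cite[Theorem~11 and its corollaries]{ST}, there are CM types $\Psi_j\subset\Gal(E_0/\Q)$ with the following property. For large $\ell$, a unit $u\in(\mathcal O_L\otimes\Z_\ell)^\times$ acts on $V_\ell A_j$, through the reciprocity map, as
\[ \prod_{\tau\in\Psi_j}\tau(y)^{-1},\qquad y=N_{L/E_0}(u). \]
If $\ell$ is unramified in $L$, every $y\in(\mathcal O_{E_0}\otimes\Z_\ell)^\times$ occurs. Replace $E$ by $EE_0$, so that $\ell$ splits completely in $E_0$. Given $x\in\Z_\ell^\times$, let $y$ have component $x^{-1}$ at one pair of complex conjugate primes above $\ell$, and component $1$ at the others. The $\Psi_j$-translates of this pair partition the primes above $\ell$. So the displayed product equals $x$ for every $j$.
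\end{proof}

Let $U$ be the group of $\F_\ell$-points of the unipotent radical of $\bB$. Then $H\cap\bB(\F_\ell)=TU$. Let $D$ be the set of elements of $fH$ with eigenvalue $1$.

\begin{lemma}\label{lem-borel}
We have $\#(D\cap fTU)\ge\#(TU)/(\ell-1)$.
\end{lemma}

\begin{proof}
Take $O$ and $k$ from Lemma~\ref{lem-orbit}, and let $V_O$ be the sum of the weight spaces belonging to $O$. Let $\alpha\in\F_\ell^\times$ be an eigenvalue of $f$ on $V_O$. At least $\#T/(\ell-1)$ elements $t\in T$ satisfy $\psi_O(t)=\alpha^{-k}$. Fix such a $t$.

The element $ft$ permutes the $k$ weight spaces in $V_O$ cyclically, and $(ft)^k=\psi_O(t)f^k$ on $V_O$. So $(ft)^k$ fixes a nonzero vector $v$ in one of these weight spaces. Then $\sum_{j=0}^{k-1}(ft)^jv$ is a nonzero vector fixed by $ft$. For $u\in U$, the conjugate $\gamma(x)ftu\gamma(x)^{-1}$ tends to $ft$ as $x\to0$. Hence $ftu$ has the same characteristic polynomial as $ft$, and lies in $D$.
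\end{proof}

\subsection{Estimating the measure}

\begin{proof}[Proof of Proposition~\textup{\ref{prop-lower}}]
Let $\mathcal B$ be the set of $\bH(\F_\ell)$-conjugates of $\bB$. The group $H$ acts transitively on $\mathcal B$ with stabilizer $TU$. For $g\in fH$, let $r(g)$ be the number of members of $\mathcal B$ normalized by $g$. The elements of $fH$ normalizing $\bB$ form the set $fTU$, and $D$ is stable under conjugation by $H$. Lemma~\ref{lem-borel} gives
\[ \sum_{g\in D}r(g)=\#\mathcal B\cdot\#(D\cap fTU)\ge\frac{\#H}{\ell-1}. \]

The Weyl group acts faithfully on the set of weights, so its order is at most $n!$. By the Bruhat decomposition, $U$ has at most $n!$ orbits on $\mathcal B$. Hence $H$ has at most $n!$ orbits on $\mathcal B^2$, and
\[ \sum_{g\in fH}r(g)^2\le\sum_{p\in\mathcal B^2}\#\mathrm{Stab}_H(p)\le n!\,\#H. \]
The function $r$ is constant on each coset of $Z$, and such a coset contains at most $n$ elements of $D$. Therefore
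\[ \sum_{g\in D}r(g)^2\le\frac{n}{\#Z}\,n!\,\#H\le nN\,n!\,\frac{\#H}{\ell-1}. \]
The Cauchy--Schwarz inequality now yields
\[ [L:K]\,\mu(D_\ell(A)\cap\beta G_L)=\frac{\#D}{\#H}\ge\frac1{nN\,n!\,(\ell-1)}. \qedhere \]
\end{proof}

\subsection{Abelian varieties with real multiplication}

To show that every CM field imposes a condition, we need abelian varieties with prescribed endomorphisms defined over $\Kbar(\sigma)$ itself.

\begin{lemma}\label{lem-rm}
Let $E^+$ be a totally real field of degree $g$ with ring of integers $\mathcal O$. For almost all $\sigma\in G_K$, there are a number field $k\subset\Kbar(\sigma)$ and an abelian variety $B$ over $k$ of dimension $g$ with $\End_k(B)=\End_{\overline\Q}(B)=\mathcal O$.
\end{lemma}

\begin{proof}
Let $S$ be the Hilbert--Blumenthal moduli space for $\mathcal O$, with a fixed polarization module and a $\boldsymbol\mu_5$-level structure~\cite{Rap,DR}. It is a smooth geometrically irreducible variety over $\Q$. It carries a universal abelian scheme with $\mathcal O$-action, whose topological monodromy group is an arithmetic subgroup of $\SL_2(E^+)$. Let $\Pi$ be the image of $\pi_1(S)$ acting on the $2$-adic Tate module. Every open subgroup of $\Pi$ has commutant $E^+\otimes\Q_2$.

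We use Serre's specialization argument~\cite[Section~10.6]{SerMW}. The Frattini subgroup of the compact $2$-adic Lie group $\Pi$ is open, and defines a connected finite \'etale cover $S'\to S$. After shrinking $S$, choose a finite \'etale map, of degree $d$ say, onto an open subset of $\mathbb A^g_\Q$. Let $k'$ be any number field. Both $S'$ and $S_{k'}$ are irreducible covers of this open set. By Hilbert's irreducibility theorem, some rational point has connected fiber in both. Its fiber in $S$ is a point whose residue field $k$ has degree $d$ and is linearly disjoint from $k'$. Moreover $G_k$ surjects onto the Frattini quotient of $\Pi$, and hence onto $\Pi$. The corresponding abelian variety over $k$ therefore has geometric endomorphism ring $\mathcal O$.

Inductively we obtain such fields $k_1,k_2,\dots$ with $K\cap\overline\Q,k_1,k_2,\dots$ linearly disjoint over $\Q$. The subgroups $G_{Kk_j}$ of $G_K$ are independent events of measure $1/d$, so their union has measure one.
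\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-main}(1)}]
Suppose that \eqref{eq-div} holds for all CM fields. Then it holds for all cyclotomic fields, so Section~\ref{sec-tori} takes care of tori. Let $A$ be a nonzero abelian variety over $K$, and take $L$ as in Theorem~\ref{thm-known}(b). The events $D_\ell(A)$ are independent on each coset $\beta G_L$. By Proposition~\ref{prop-lower} and the second Borel--Cantelli lemma, almost all $\sigma$ lie in $D_\ell(A)$ for infinitely many $\ell\in\Sigma$. Descent and Corollary~\ref{cor-criterion} give the first assertion.

Now suppose that \eqref{eq-div} fails for a CM field $E$. Write $E=E_1(\sqrt{-a})$ with $E_1$ totally real and $a\in E_1$ totally positive. Let $E^+$ be the Galois closure of $E_1(\sqrt a)$ over $\Q$. It is totally real and $E\subset E^+(\sqrt{-1})$, so we may assume that $E=E^+(\sqrt{-1})$. By Lemma~\ref{lem-rm} and descent, we may assume that $K$ contains a number field $k$ carrying an abelian variety $B$ as in that lemma.

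Let $\ell$ be large, and let $\lambda\mid\ell$ be a prime of $E^+$ with residue field $\F_q$. We apply Ribet's theorem~\cite{Rib76}, in the form \cite[Theorem~1.4]{Lom}, over the number field $K\cap\overline\Q$. It shows that the image of $G_K$ acting on $B[\lambda]$ is
\[ \{h\in\GL_2(\F_q)\mid\det h\in\F_\ell^\times\}. \]
Of the $q^3-q$ matrices with a given determinant, at most $q^2+q$ have a given trace. If $h^2+1$ is singular, then
\[ \operatorname{tr}h=\iota\,(1-\det h)\quad\text{for some }\iota\in\Fbar_\ell\text{ with }\iota^2=-1. \]
This has probability at most $2/(q-1)$. If $q=\ell\equiv3\pmod4$, it forces $\det h=1$ and $\operatorname{tr}h=0$, and has probability at most $1/(\ell-1)^2$. Since $E^+/\Q$ is Galois, all primes above $\ell$ have the same degree. So the probability that $\sigma^2+1$ is singular on $B[\ell]$ is $O(\ell^{-1})$ for $\ell\in\Spl(E)$, and $O(\ell^{-2})$ for the other $\ell$. These bounds are summable over $\Sigma$. For almost all $\sigma$, the operator $\sigma^2+1$ is thus invertible on $B[\ell]$ for all but finitely many $\ell\in\Sigma$.

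We may assume that $F=\Kbar(\sigma)$ has $G_F\cong\widehat\Z$. Let $F_4$ be its extension of degree $4$. The Weil restriction of $B$ from $F_4$ to $F$ has an $F$-automorphism $\tau$ of order $4$ which acts as $\sigma$ on its group of $F$-points $B(F_4)$. Let $A$ be the image of $1-\tau^2$. It is a nonzero abelian variety over $F$ killed by $1+\tau^2$. So $A(F)[\ell]=0$ for all but finitely many $\ell\in\Sigma$. By Corollary~\ref{cor-criterion}, $F$ is not $\Sigma$-AVKF.
\end{proof}

\section{Proof for two or more automorphisms}\label{sec-two}

\subsection{General pairs in an algebraic group}

A point of a variety is \emph{very general} if it avoids a suitable countable union of closed subsets of smaller dimension. The following lemma is well known for connected groups.

\begin{lemma}\label{lem-dense}
Let $\bR$ be a linear algebraic group over $\overline\Q_\ell$ with reductive identity component $\bR^\circ$. For a very general pair in $\bR^2$, the closed subgroup it generates contains $\bR^\circ$.
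\end{lemma}

\begin{proof}
Fix two components $C_1,C_2$ of $\bR$. Some finite subgroup meets every component~\cite[Lemme~5.11]{BS}, so we can choose $a_i\in C_i$ generating a finite group $\Delta$. Let $J$ be the kernel of
\[ \Z[\Delta]^2\to\Z[\Delta],\qquad(u_1,u_2)\mapsto u_1(a_1-1)+u_2(a_2-1). \]
It is the first homology group of the Cayley graph. Thus it consists of the pairs of Fox derivatives of the words $w$ with $w(a_1,a_2)=1$. By Maschke's theorem, $J\otimes\Q\cong\Q[\Delta]\oplus\Q$ (Gasch\"utz's formula). So we can choose $w$ whose pair $(u_1,u_2)$ generates a free direct summand of rank one in $\Q[\Delta]^2$. Then $u_1v_1+u_2v_2=1$ for some $v_i\in\Q[\Delta]$. The differential at $(a_1,a_2)$ of the word map $w\colon C_1\times C_2\to\bR^\circ$ is
\[ (X_1,X_2)\mapsto\mathrm{Ad}(u_1)X_1+\mathrm{Ad}(u_2)X_2. \]
It is surjective, so $w$ is dominant.

A very general element of $\bR^\circ$ generates a dense subgroup of a maximal torus. Hence a very general pair generates a closed subgroup containing a maximal torus. Only finitely many closed subgroups $\bM$ contain a given maximal torus $\bT$. Indeed, $\bM^\circ$ is determined by its roots, $\bM=\bM^\circ N_{\bM}(\bT)$, and $N_{\bR}(\bT)/\bT$ is finite. If $\dim\bM<\dim\bR$, the pairs lying in some conjugate of $\bM$ form a constructible set of dimension at most $\dim\bR+\dim\bM<2\dim\bR$.
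\end{proof}

\begin{lemma}\label{lem-affine}
Let $X$ be an affine space under a finite-dimensional $\Q_\ell$-vector space $V$, and let $\Gamma$ be a compact group of affine transformations of $X$. Suppose that no open subgroup of $\Gamma$ has a trivial composition factor in $V$. Then, for almost all $(g_1,g_2)\in\Gamma^2$, every point of $X$ fixed by $g_1$ and $g_2$ is fixed by $\Gamma$.
\end{lemma}

\begin{proof}
Extend scalars to $\overline\Q_\ell$, and let $\bG$ be the Zariski closure of $\Gamma$. Every nonempty open subset of the $\ell$-adic manifold $\Gamma^2$ is Zariski dense in a union of components of $\bG^2$. A closed subset of smaller dimension therefore meets $\Gamma^2$, locally, inside the zero set of a nonzero analytic function, which is null. So it suffices to treat very general pairs.

Let $\mathbf L$ be a Levi subgroup of $\bG^\circ$. The unipotent radical acts trivially on the composition factors of $V$, so $V^{\mathbf L}=0$. By complete reducibility, $\mathbf L$ has exactly one fixed point $x_0$ in $X$. Levi subgroups are conjugate, so their fixed points form the set $Y=\bG^\circ x_0$, which is stable under $\bG$.

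Apply Lemma~\ref{lem-dense} to the quotient of $\bG$ by its unipotent radical. It shows that the closed subgroup generated by a very general pair contains a Levi subgroup of $\bG^\circ$. So any common fixed point of the pair lies in $Y$. If $Y$ is a point, it is fixed by $\bG$. Otherwise, the pairs with a common fixed point in $Y$ form a constructible set of dimension at most $\dim Y+2(\dim\bG-\dim Y)<2\dim\bG$.
\end{proof}

\subsection{Conclusion}

For a point $P$ of a semiabelian variety $A$, let $X_\ell(P)$ be the set of sequences $(P_i)_{i\ge0}$ of geometric points with $P_0=P$ and $\ell P_{i+1}=P_i$. It is a torsor under $T_\ell A$, and so embeds equivariantly in an affine space under $V_\ell A$. By compactness, $P$ is divisible by all powers of $\ell$ in $A(M)$ if and only if $G_M$ has a fixed point in $X_\ell(P)$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm-two}}]
Necessity is clear, since $K\subset\Kbar(\sigma)$. Suppose that $K$ is $\Sigma$-Kummer-faithful and Galois over a finitely generated field $K_0$. We may assume $e=2$. The field $K$ is countable. By Weil restriction and descent, it is therefore enough to treat one semiabelian variety $A$ over a finite extension $K'$ of $K$, one point $P\in A(K')$, and $\sigma\in G_{K'}^2$.

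Let $\ell\in\Sigma$. Every finite extension of $K'$ lies in $KK_1$ for some finite extension $K_1/K_0$ over which $A$ is defined. Let $A'$ be the toric part or the abelian quotient of $A$. As $G_{KK_1}$ is normal in $G_{K_1}$, it acts semisimply on $V_\ell A'$ by Theorem~\ref{thm-known}(c) and Clifford's theorem. It has no nonzero invariants, since otherwise $A'(KK_1)$ would contain $\Q_\ell/\Z_\ell$. Thus no open subgroup of $G_{K'}$ has a trivial composition factor in $V_\ell A$.

By Lemma~\ref{lem-affine}, for almost all $\sigma$ and all $\ell\in\Sigma$, every point of $X_\ell(P)$ fixed by $\sigma$ is fixed by $G_{K'}$. For such $\sigma$, if $P\in A(\Kbar(\sigma))_\Sdiv$, then $P\in A(K')_\Sdiv$. So $P$ is torsion of order prime to $\Sigma$.

The last assertion follows because a finitely generated field is $\{\ell\}$-Kummer-faithful for every $\ell$, by Lemma~\ref{lem-fg}.
\end{proof}

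\section{Corollaries and counterexamples}\label{sec-cor}

\subsection{Infinite extensions of $\Kbar(\sigma)$}

Murotani~\cite[Theorem~B]{Mur} showed that an algebraic extension of a finite field is Kummer-faithful exactly when its absolute Galois group is $\widehat\Z$. Here is an analogue in characteristic zero.

\begin{proposition}\label{prop-infinite}
Let $F$ be a $\Sigma$-Kummer-faithful field of characteristic zero with $G_F$ procyclic. An algebraic extension $M$ of $F$ is $\Sigma$-Kummer-faithful if and only if the Sylow $\ell$-subgroup of $G_M$ is isomorphic to $\Z_\ell$ for every $\ell\in\Sigma$.
\end{proposition}

\begin{proof}
Suppose that the Sylow $\ell$-subgroup is finite for some $\ell\in\Sigma$. Then the $\ell$-adic cyclotomic character of $M$ has finite image. A finite extension of $M$ contains all $\ell$-power roots of unity, and these are $\Sigma$-divisible.

Conversely, assume the condition. It is inherited by finite extensions, so it suffices to consider a semiabelian variety $A$ over $M$ and $P\in A(M)_\Sdiv$. Both are defined over a finite extension $F'\subset M$ of $F$. Let $\ell\in\Sigma$, and let $x\in X_\ell(P)$ be fixed by $G_M$. The image of $G_{F'}$ in the affine group of $X_\ell(P)$ is procyclic with finite prime-to-$\ell$ part. By assumption, the image of $G_M$ has finite index in it. So $x$ is fixed by $G_{F''}$ for a finite extension $F''/F'$.

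Since $F$ is $\Sigma$-Kummer-faithful, $G_{F''}$ has no nonzero invariants in $T_\ell A$. So $x$ is its only fixed point. As $G_{F'}$ is abelian, it also fixes $x$. Hence $P\in A(F')_\Sdiv$, and $P$ is torsion of order prime to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor-all}}]
The set of all primes satisfies \eqref{eq-div} for every $E$, by Chebotarev's theorem. Apply Theorems~\ref{thm-main} and~\ref{thm-two} and Proposition~\ref{prop-infinite}.
\end{proof}

Asayama~\cite[Question~4.2]{Asa} asked how the Kummer-faithfulness of $\Kbar(\sigma)$ is related to the condition $G_{\Kbar(\sigma)}\cong\widehat\Z$. The first is strictly stronger.

\begin{corollary}
Let $K$ be a finitely generated field over $\Q$ and $\sigma\in G_K$. If $\Kbar(\sigma)$ is Kummer-faithful, then $G_{\Kbar(\sigma)}\cong\widehat\Z$. The converse fails on a dense subset of $G_K$.
\end{corollary}

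\begin{proof}
The first assertion is Proposition~\ref{prop-infinite} with $M=F$. The cyclotomic character $G_K\to\widehat\Z^\times$ is an open map. So every nonempty open set contains an element $\sigma$ whose value in $\Z_\ell^\times$ has infinite order for every $\ell$, and is not $1$ modulo $\ell$ for large $\ell$. Then $G_{\Kbar(\sigma)}\cong\widehat\Z$, and $\Kbar(\sigma)$ contains only finitely many roots of unity. By Lemma~\ref{lem-index}, the divisible part of $\Kbar(\sigma)^\times$ has finite index.
\end{proof}

\subsection{The hypotheses of the theorems}\label{sec-hyp}

Theorem~\ref{thm-two} fails for $e=1$. The Galois extension $K=\Q(\zeta_\ell:\ell\text{ prime})$ of $\Q$ is Kummer-faithful~\cite[Section~3]{OT}, but $F=\Kbar(\sigma)$ is Kummer-faithful for no $\sigma\in G_K$. Indeed, suppose that it is. Then $G_F\cong\widehat\Z$. Let $A$ be the norm one torus of the quadratic extension of $F$. Since $\sigma$ acts as $-1$ on every $A[\ell]$, the group $A(F)$ has no point of odd prime order. Its $2$-primary torsion is finite because $F$ is Kummer-faithful. As $A(F)$ is infinite, Lemma~\ref{lem-index} gives a contradiction.

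Theorem~\ref{thm-main} fails for $K=\F_p(t)$. Let $\Sigma$ be the set of primes $\ell\ne p$ modulo which $p$ has even order. Let $E$ be a Galois CM field containing $\sqrt{-1}$. It does not contain $p^{1/4}$, so the primes splitting completely in $E$ but not in $E(p^{1/4})$ have positive density. Modulo such a prime, $p$ is not a fourth power and hence has even order. Thus \eqref{eq-div} holds for every CM field. However, with probability $1/2$, an element $\sigma$ acts nontrivially on $\F_{p^2}$. Its fixed field $F$ then contains no primitive $\ell$-th root of unity with $\ell\in\Sigma$. The proof of Lemma~\ref{lem-index} shows that all of $F^\times$, including $t$, is $\Sigma$-divisible.

\begin{thebibliography}{Zyw19}

\bibitem[Asa]{Asa} T.~Asayama, \emph{Kummer-faithful fields with finitely generated absolute Galois group}, arXiv:2601.10298.

\bibitem[AT]{AT} T.~Asayama and Y.~Taguchi, \emph{Mordell--Weil groups over large algebraic extensions of fields of characteristic zero}, arXiv:2408.03495.

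\bibitem[BS]{BS} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964).

\bibitem[Cad]{Cad} A.~Cadoret, \emph{An open adelic image theorem for abelian schemes}, Int. Math. Res. Not. (2015).

\bibitem[Che]{Che} X.~Chen, \emph{Torsion of abelian varieties over random algebraic extensions and the Geyer--Jarden conjecture}, arXiv:2612.02652.

\bibitem[DR]{DR} P.~Deligne and K.~A.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980).

\bibitem[FJ]{FJ} G.~Frey and M.~Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. (3) \textbf{28} (1974).

\bibitem[FW]{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, Vieweg, 1984.

\bibitem[GP]{GP} W.~Gajda and S.~Petersen, \emph{Independence of $\ell$-adic Galois representations over function fields}, Compos. Math. \textbf{149} (2013).

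\bibitem[HMT]{HMT} Y.~Hoshi, S.~Mochizuki, and S.~Tsujimura, \emph{Combinatorial construction of the absolute Galois group of the field of rational numbers}, J. Math. Sci. Univ. Tokyo \textbf{32} (2025).

\bibitem[JJ]{JJ} M.~Jacobson and M.~Jarden, \emph{Finiteness theorems for torsion of abelian varieties over large algebraic fields}, Acta Arith. \textbf{98} (2001).

\bibitem[JP19]{JP19} M.~Jarden and S.~Petersen, \emph{Torsion of abelian varieties over large algebraic extensions of $\Q$}, Nagoya Math. J. \textbf{234} (2019).

\bibitem[JP22]{JP22} M.~Jarden and S.~Petersen, \emph{The section conjecture over large algebraic extensions of finitely generated fields}, Math. Nachr. \textbf{295} (2022).

\bibitem[Lom]{Lom} D.~Lombardo, \emph{Explicit surjectivity of Galois representations attached to abelian surfaces and $\GL_2$-varieties}, J. Algebra \textbf{460} (2016); arXiv:1411.1703.

\bibitem[Moc]{Moc} S.~Mochizuki, \emph{Topics in absolute anabelian geometry III: global reconstruction algorithms}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015).

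\bibitem[Mur]{Mur} T.~Murotani, \emph{Anabelian properties of infinite algebraic extensions of finite fields}, arXiv:2304.13913.

\bibitem[Oht]{Oht} S.~Ohtani, \emph{Kummer-faithful fields which are not sub-$p$-adic}, Res. Number Theory \textbf{8} (2022); corrigendum, \textbf{9} (2023).

\bibitem[OT]{OT} Y.~Ozeki and Y.~Taguchi, \emph{A note on highly Kummer-faithful fields}, Kodai Math. J. \textbf{45} (2022).

\bibitem[Rap]{Rap} M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compos. Math. \textbf{36} (1978).

\bibitem[Rib76]{Rib76} K.~A.~Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976).

\bibitem[Rib79]{Rib79} K.~A.~Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979).

\bibitem[Ser89]{SerMW} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

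\bibitem[Ser13]{Ser13} J.-P.~Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013).

\bibitem[ST]{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968).

\bibitem[Ste]{Ste} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Win]{Win} J.-P.~Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002).

\bibitem[Zyw16]{Zyw16} D.~Zywina, \emph{Abelian varieties over large algebraic fields with infinite torsion}, Israel J. Math. \textbf{211} (2016).

\bibitem[Zyw19]{Zyw19} D.~Zywina, \emph{An effective open image theorem for abelian varieties}, arXiv:1910.14171.

\end{thebibliography}

\end{document}
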